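# Adiabatic motion of solitary waves in elongated traps: a proof of the equation of motion in terms of observable quantities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A soliton, vortex ring or solitonic vortex in a long trap is commonly treated as a particle whose parameters follow from its density depletion and phase jump. This description assumes that the wave adjusts adiabatically to its surroundings. In this article the assumption is proved from the three-dimensional Gross–Pitaevskii equation for every energetically stable wave, in a trap whose depth and cross section vary on a long scale $1/\varepsilon$. In a harmonic trap the position is predicted to within $O(\ln(1/\varepsilon))$ core widths over any fixed number of oscillations. The stability condition is verified for a weakly interacting gas in a harmonic trap and for a solitonic vortex in a channel.

## 1. Introduction. The adiabatic assumption and formulation of the problem

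Pitaevskii [1], building on Refs. [2, 3], expressed the inertial mass $m_I$ and the effective number of atoms $N_S$ of a solitary wave through two observables, the depletion $N_D$ and the phase jump $\Delta\phi$. The equation of motion containing these quantities rests on a postulate: the energy of the wave, calculated for a uniform waveguide with the local parameters, is conserved [4, 5]. The postulate is widely applied to three-dimensional waves [6], but it is not obvious. During the motion $N_D$ and $\Delta\phi$ change by finite amounts. The difference is carried away by sound, which has no gap and remains in the trap.

For bright solitons such laws have been proved [7, 8]. For waves on a nonzero background, the closest result I know is that of Holmer and Malik [9]. They treat one-dimensional gray solitons in a field coupled to the momentum density, so that the uniform background remains a solution. They obtain errors $O(\sqrt\varepsilon)$ in the wave function and $O(\varepsilon)$ in the rescaled trajectory on bounded intervals of $\varepsilon t$, and reach times of order $\varepsilon^{-1}\ln(1/\varepsilon)$. Their variables exclude zeros of the density, and therefore vortices and the turning points of a trapped soliton.

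I will prove the law for an actual trapping potential in three dimensions, with the same accuracy up to a logarithm caused by the ends of the cloud. Zeros of the density are allowed, and the transverse confinement may change along the axis.

I set $\hbar=m=1$ and write the Gross–Pitaevskii (GP) equation as
$$
i\psi_t=-\tfrac12\psi_{zz}+\mathcal N(\psi;\varepsilon z),\qquad \mathcal N(f;s)=-\tfrac12\Delta_yf+W(y,s)f+g|f|^2f ,\tag{1}
$$
where $g>0$ and $W$ is the trap potential minus the chemical potential $\mu$. The function $W$ is smooth, bounded below, and nonnegative for large $|s|$. The transverse coordinate $y$ runs either over a box with Neumann walls or over the plane. In the latter case I assume, locally uniformly in $s$, that $W\ge c|y|^2-C$ and that $W$ and its $s$-derivatives are $O(1+|y|^2)$.

All estimates hold as long as $\psi$ exists as a continuous function of time in the domain of the linear Hamiltonian. In a harmonic trap this is so for all times [10], and likewise in a two-dimensional channel with harmonic axial confinement, by the argument of Ref. [11].

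For functions of $y$, put $\langle f,h\rangle=\int\bar fh\,dy$, $(f,h)=\operatorname{Re}\langle f,h\rangle$, $\|f\|^2=\langle f,f\rangle$ and $\|f\|_1^2=\|\nabla_yf\|^2+\|(1+|y|)f\|^2$. Let $e_0(s)$ be the minimum of
$$e_\perp(f;s)=\int\left(\tfrac12|\nabla_yf|^2+W|f|^2+\tfrac g2|f|^4\right)dy .$$
Inside the cloud, where $e_0<0$, the minimum is attained at a unique positive function $\eta(y;s)$, smooth in $s$. The unperturbed linear density is $n(s)=\|\eta\|^2$. The current and energy density are
$$
j=\operatorname{Im}\langle\psi,\psi_z\rangle,\qquad e=\tfrac12\|\psi_z\|^2+e_\perp(\psi;\varepsilon z)-e_0(\varepsilon z)\ge0 .\tag{2}
$$
The energy $\mathcal E=\int e\,dz$ is conserved.

## 2. Canonical momentum and the equation of motion

A wave of velocity $V$ in the uniform waveguide with frozen $s$ is a solution $Q(\xi,y;\sigma)$, $\sigma=(V,s)$, of
$$
-\tfrac12Q_{\xi\xi}+iVQ_\xi+\mathcal N(Q;s)=0,\qquad Q\to e^{i\phi_\pm}\eta\quad(\xi\to\pm\infty).\tag{3}
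$$
I consider a family that is smooth for $\sigma$ in an open set $\Sigma$. The limits in (3) are assumed to be approached as $e^{-\gamma|\xi|}$ in the norm $\|\cdot\|_1$, together with all derivatives in $\xi$ and $\sigma$. Quantities with this decay will be called *localized*. The observables are
$$
N_D=\int(\|Q\|^2-n)\,d\xi,\quad \Delta\phi=\phi_+-\phi_-,\quad F=\iint\partial_sW\,(|Q|^2-\eta^2)\,dy\,d\xi .\tag{4}
$$

The continuity equation gives $j=V(\|Q\|^2-n)$. As in Ref. [1], introduce the energy, the canonical momentum and their combination
$$
E_S=\int e\,d\xi,\qquad P_C=N_DV-n\Delta\phi,\qquad \Lambda=E_S-VP_C .\tag{5}
$$
Equation (3) is the stationarity condition for $\int(e-Vj)\,d\xi=\Lambda-Vn\Delta\phi$. A variation of the parameters therefore changes this integral only through their explicit occurrence and through the boundary term $-Vn\,d\Delta\phi$. Hence
$$
\partial_V\Lambda=-P_C,\qquad \partial_s\Lambda=F+V\Delta\phi\,\partial_sn .\tag{6}
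$$

In the slow variables $\tau=\varepsilon t$ and $Z=\varepsilon z$, the law to be proved is
$$
\frac{dZ}{d\tau}=V,\qquad m_I\frac{dV}{d\tau}=-\partial_sE_S(V,Z),\qquad m_I=\partial_VP_C .\tag{7}
$$
It conserves $E_S$ and is equivalent to $dP_C/d\tau=-\partial_s\Lambda$. By (5) and (6) it can also be written as
$$
\frac{d}{d\tau}(N_DV)-n\,\frac{d\Delta\phi}{d\tau}=-F .\tag{8}
$$
This form contains only quantities observed along one trajectory.

If $W=W_\perp(y)+V_{\rm ext}(s)-\mu$, then $F=N_DV_{\rm ext}'$ and $\partial_sE_S=N_SV'_{\rm ext}$, and one recovers the relations of Ref. [1]:
$$
m_I=\partial_V(N_DV)-n\,\partial_V\Delta\phi,\qquad N_S=N_D-V^2\partial_\mu N_D+Vn\,\partial_\mu\Delta\phi .\tag{9}
$$
(The last sign agrees with Section 5 of Ref. [1]; Eq. (22) of its arXiv version has the opposite one.)

## 3. Stability condition and accuracy of the equation of motion

Sound of small energy can produce a large change of phase over a long distance, so the phase must be separated out. Write $\psi=e^{i\Theta(\xi)}\Phi$ and put $U=\Theta_\xi$, $D=\partial_\xi+iU$. For the pair $Y=(U,\Phi)$ define
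$$
p=j-nU,\qquad L=e-Vp,\qquad j=\operatorname{Im}\langle\Phi,D\Phi\rangle .\tag{10}
$$
For the wave itself take $Q=e^{i\varphi}q$, where $\varphi(\xi;\sigma)$ is smooth and equals $\phi_\pm$ for $\pm\xi\ge1$. Then $U_0=\varphi_\xi$ and $q-\eta$ are localized. The pair $Y_\sigma=(U_0,q)$ is a critical point of $\int L\,d\xi$, with $\int L=\Lambda$ and $\int p=P_C$.

Deviations $v=(u,w)$ from $Y_\sigma$ are measured on an interval $I$ by
$$[v]_I^2=\int_I\left(u^2+\|w_\xi\|^2+\|w\|_1^2\right)d\xi .$$
Let $B(v)$ be the quadratic part of $\int L$, and $\mathcal P_1(v)$ the linear part of $\int p$. The kernel of $B$ contains the translation $(0,Dq)$ and the gauge directions $(\alpha_\xi,-i\alpha q)$, $\alpha\in H^1(\mathbb R)$, which do not change $\psi$.

I call the wave **stable** if $G=\partial_\xi\|Q\|^2$ is not identically zero and:

- modulo these null directions, $B$ has a bounded inverse and exactly one negative direction;
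- $m_I<0$.

This is the usual energetic criterion [12]. If $W$, $Q$ and $\psi$ are invariant under a group of isometries of the cross section, the criterion is needed only for invariant $w$. This is the natural setting for vortex rings and straight vortices in round traps.

Differentiating the stationarity condition in $V$ gives $2B(\partial_VY_\sigma,\cdot)=\mathcal P_1$, and so $2B(\partial_VY_\sigma)=m_I<0$. Thus $B$ is positive definite on $\ker\mathcal P_1$, modulo null directions. The functional $\Gamma_1(v)=\int G\,(q,w)\,d\xi$ vanishes on the gauge directions but not on the translation. Therefore, uniformly on compact sets of stable waves,
$$
B(v)+C\mathcal P_1(v)^2+C\Gamma_1(v)^2\ge c\,[v]_*^2,\qquad [v]_*=\inf_\alpha\,[v-(\alpha_\xi,-i\alpha q)]_{\mathbb R}.\tag{11}
$$

Next I define the quantities measured in a solution of (1). Fix a trajectory of (7) lying in a compact set $\mathcal K\subset\Sigma$ of stable waves. From now on $V=V(\varepsilon t)$ is its velocity. For a centre $X$, put $\xi=z-X$ and $\sigma=(V,\varepsilon X)$. The profiles $Q,q,\varphi,U_0,\eta,n$ are evaluated at the local parameters $\sigma_\xi=(V,\varepsilon X+\varepsilon\xi)$, while $G$ is evaluated at $\sigma$.

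Let $\ell=\delta/\varepsilon$, with $\delta$ a small constant. Let $\chi=\chi_1^2$, where $\chi_1$ is a fixed smooth function of $|\xi|/\ell$ that equals one on $[0,\frac14]$, decreases strictly on $[\frac14,1]$ and vanishes beyond. The centre $X(t)$ is found by fitting the axial density:
$$
\int\chi G\,(\|\psi\|^2-\|Q\|^2)\,d\xi=0 .\tag{12}
$$
Choose a smooth kernel $K\ge0$ of compact support, wide enough that $K*\|Q\|^2\ge c$. The phase and the canonical momentum are
$$
\Theta=\varphi+\arg\big(K*\langle Q,\psi\rangle\big),\qquad \mathcal P=\int\chi\,(j-n\Theta_\xi)\,d\xi .\tag{13}
$$
The momentum defect is $b=\mathcal P-P_C(\sigma)$. The distance of $\psi$ from the adiabatic state is $\rho$, where
$$
\rho^2=\varepsilon+\int_{|\xi|\ge\ell/2}e\,d\xi+\inf_{\Theta_1}\big[(\partial_\xi\Theta_1-U_0,\;e^{-i\Theta_1}\psi-q)\big]^2_{|\xi|\le3\ell/4}.\tag{14}
$$

**Theorem.** *For every sufficiently small $\delta$ there are $C,d_0>0$, depending only on $\delta$, $W$, $g$, the family $Q$ and $\mathcal K$, with the following property. Suppose that $X(0)=Z(0)/\varepsilon$ satisfies (12) and that $\rho(0)^2+|b(0)|\le d$. Then, as long as $de^{C\varepsilon t}\le d_0$, the centre $X(t)$ exists and*
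$$
\rho(t)^2+|\varepsilon X(t)-Z(\varepsilon t)|+|b(t)|\le C\,d\,e^{C\varepsilon t}.\tag{15}
$$

The proof is given in Section 5.

To see what $d$ is in practice, take $\psi(0)=Q(\xi;\sigma_\xi)$ for $|\xi|\le3\ell$ and continue it smoothly by $\eta$ with constant phases. Then (12) holds and $b(0)=O(\varepsilon)$. Away from the ends of the cloud, the contribution to $\rho^2$ is $O(\varepsilon)$.

In a harmonic trap, at slow distance $x$ from an end, $n=O(x)$, $e_0=O(x^2)$ and $\|\partial_s\eta\|^2=O(1/x)$. Cutting $\eta$ off at $x\sim\varepsilon^{2/3}$ thus gives $d=O(\varepsilon\ln(1/\varepsilon))$. Consequently $X-Z/\varepsilon=O(\ln(1/\varepsilon))$ over any fixed number of oscillations, and the law remains valid up to $t=c\,\varepsilon^{-1}\ln(1/\varepsilon)$.

The theorem also shows that the quantities (4) are the ones actually observed. Calculate $N_D$ and $F$ from $\psi$ over $|\xi|\le R=\gamma^{-1}\ln(1/\varepsilon)$. Take for $\Delta\phi$ the difference of $\arg\langle\eta,\psi\rangle$ at $\xi=\pm R$, modulo $2\pi$. By (15), the bound (18) below and the Cauchy–Schwarz inequality, the results differ from their values on the trajectory (8) by $O\big((R\,d\,e^{C\varepsilon t})^{1/2}\big)$.

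## 4. Examples. Soliton in a harmonic trap and solitonic vortex

### Plane soliton in a box

Let $g=1$ and $W=-\mu_l$, where $\mu_l=\mu-V_{\rm ext}(s)$. Tsuzuki's soliton [13] is $Q=\kappa T+iV$, with $\kappa^2=\mu_l-V^2$ and $T=\tanh\kappa\xi$. Put $S=\operatorname{sech}\kappa\xi$. Per unit cross section, $m_I=-4\kappa$. The stability of this soliton in narrow channels is known [14], but I need it in the present variables.

For $y$-independent $v$, put $f=f_1+if_2=e^{i\varphi}(w+i\theta q)$, where $\theta_\xi=u$. Completing the square gives
$$
B=\frac12\int(\partial_\xi f_1+2\kappa Tf_1+2Vf_2)^2d\xi+\frac\kappa2\int_{-1}^1\left[(1-T^2)(\partial_Tf_2)^2-2f_2^2\right]dT .\tag{16}
$$
This holds for compactly supported $\theta$, and by continuity for all $v$.

The second integral is Legendre's form, with eigenvalues $l(l+1)-2$, and $\mathcal P_1\propto\int f_2\,dT$. Hence $B\ge0$ on $\ker\mathcal P_1$. Equality requires $f$ to be a combination of $iQ$ and $Q_\xi$, that is, $v$ to be a null direction. Since $2B(\partial_VY_\sigma,\cdot)=\mathcal P_1$ and $m_I<0$, there is one negative direction and no further kernel.

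To see that the inverse is bounded, fix the gauge by the subspace
$$\mathcal Y=\{u=\text{const for }|\xi|<R_0,\quad \operatorname{Im}\langle\eta_*,w\rangle=0\text{ for }|\xi|>R_0\}.$$
Here $R_0$ is large and $\eta_*$ is a fixed positive transverse function, constant in the present example. This subspace is complementary to the gauge directions. Far from the core $w$ is then real, and the density of $B$ is
$$\tfrac12\mu_lu^2-2V\sqrt{\mu_l}\,uw+2\mu_lw^2+\tfrac12w_\xi^2 .$$
It is positive definite for $V^2<\mu_l$. So $B$ on $\mathcal Y$ is a coercive form plus a compact one, and the Fredholm alternative applies.

A transverse mode of wave number $k$ adds $\frac12k^2\int|f|^2d\xi$ to (16). The second term of (16) is at least $-\frac12\kappa^2\int f_2^2\,d\xi$, with equality for $f_2\propto S$. The soliton is therefore stable if all nonzero $k$ exceed $\kappa$.

### Continuation of a wave

The next two examples use the following construction. Given an exact or approximate localized wave $Y_*$, with profile $q_*$ and density gradient $G_*$, consider
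$$\mathcal S=\int L\,d\xi+\Gamma_*^2,\qquad \Gamma_*=\int G_*(\|\Phi\|^2-\|q_*\|^2)\,d\xi .$$
The variable is $v\in\mathcal Y$, and the background $\eta$ in $Y_*$ is adjusted to the current parameters. At an exact wave, the Hessian of $\mathcal S$ has the same index as $B$, and it is invertible precisely when $B$ is invertible modulo null directions.

Multiplication by $e^{\gamma(|\xi|-R_0)_+}$ preserves $\mathcal Y$, and conjugation by it changes the Hessian by $O(\gamma)$. For small $\gamma$, the implicit function theorem thus applies in the exponentially weighted space and yields localized critical points, smooth in the parameters.

These critical points are waves. By gauge invariance they are critical without the restriction to $\mathcal Y$, so $Q$ satisfies (3) with an additional term $2\Gamma_*G_*Q$. Elliptic regularity gives the required decay of derivatives. Multiplying the equation by $Q_\xi$ and integrating gives $\Gamma_*\int G_*\partial_\xi\|Q\|^2d\xi=0$, whence $\Gamma_*=0$.

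### Harmonic confinement

After rescaling $y$,
$$\mathcal N(f)=\omega(H_0-1)f-\mu_lf+g|f|^2f,\qquad H_0=\tfrac12(-\Delta_y+|y|^2).$$
Let $\eta_*$ be the normalized Gaussian ground state of $H_0$, and choose units with $g\int\eta_*^4dy=1$. Weak interaction means large $\omega$, and then $\eta=\sqrt{\mu_l}\,\eta_*+O(1/\omega)$.

Add $\omega\int(w,(H_0-1)w)\,d\xi$ to the squared norm. Take $Y_*=(U_0,\;\eta+(q-\sqrt{\mu_l})\eta_*)$, where $(U_0,q)$ is the one-dimensional soliton.

The gradient of $\mathcal S$ at $Y_*$ is localized. It is $O(1/\omega)$ along $\eta_*$ and $O(1)$ orthogonally to it, hence $O(\omega^{-1/2})$ in the dual norm. Up to $O(\omega^{-1/2})$, the Hessian is the direct sum of the one-dimensional Hessian and a uniformly positive form on $w\perp\eta_*$. Higher derivatives of $\mathcal S$ are bounded uniformly in $\omega$, and the same estimates hold for the $\sigma$-derivatives.

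The continuation therefore gives waves on any compact subset of $\{V^2<\mu_l\}$ once $\omega$ is large. They have one negative direction and $m_I=-4\kappa+O(\omega^{-1/2})$, so they are stable. Thus (15) holds with no remaining hypothesis for a soliton oscillating in a three-dimensional harmonic trap at sufficiently weak, fixed interaction.

### Solitonic vortex

Consider the channel $0<y<\pi$ near $V=0$, $\mu_l=1$. The bifurcation of vortices from the plane soliton at this threshold was established in Refs. [15, 16]. I will check the stability condition for them.

By (16), at the threshold the Hessian of $\mathcal S$ has one negative direction and the single zero mode $\zeta=iS\cos y$. The Lyapunov–Schmidt reduction to its amplitude $A$ gives a function that is even in $A$, by the symmetry $y\to\pi-y$:
$$
\Lambda_0(\sigma)+a_2(\sigma)A^2+a_4(\sigma)A^4+O(A^6).\tag{17}
$$
Here $\Lambda_0$ refers to the plane soliton. The coefficient $a_2$ is a smooth positive multiple of the lowest eigenvalue in the $\cos y$ sector. This simple eigenvalue is even in $V$, by complex conjugation, and equals $(1-\mu_l)/2$ at $V=0$.

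At the threshold, $a_4$ is the stationary value, over the second-order correction $f$, of
$$B(f)+\iint\left(2Tf_1|\zeta|^2+\tfrac12|\zeta|^4\right).$$
It is attained at real $f$. Put $r=\partial_\xi f_1+2Tf_1$. Since $\partial_\xi|\zeta|^2=-2T|\zeta|^2$, we have $\iint r|\zeta|^2=4\iint Tf_1|\zeta|^2$. Therefore
$$a_4\ge\tfrac12\iint(r^2+r|\zeta|^2+|\zeta|^4)\ge\tfrac38\iint|\zeta|^4>0 .$$

For small $a_2<0$, the function (17) has nondegenerate minima at $A^2\approx-a_2/2a_4$. The full Hessian there is invertible, with one negative direction, and $\Lambda=\Lambda_0-a_2^2/4a_4+O(a_2^3)$. Since $a_2=\partial_Va_2=0$ at the threshold, $m_I=-\partial_V^2\Lambda$ and $N_S$ tend to their negative values for the plane soliton. These waves are thus stable.

At $V=0$ one has $Q=T+iAS\cos y+O(A^2)$, which has a vortex at the middle of the channel. If $\mu$ is slightly above the threshold and $V_{\rm ext}$ is harmonic, $E_S$ has a strict local maximum at $V=Z=0$, and nearby trajectories are closed. The theorem applies to these oscillations of the vortex.

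## 5. Derivation of the estimate directly from the GP equation

The modulated energy used below is a standard tool [7, 12]. The difficulty is that the force and the velocity contain terms linear in the deviation, which are too large for Gronwall's inequality. I will show that these terms are total time derivatives. This is a rigorous counterpart of the matching across the core in Ref. [4] and of the coupling of $N_D$ and $\Delta\phi$ to sound in Ref. [3].

Assume for now that $\rho$ and $|\varepsilon X-Z|$ are small. Until $\delta$ is fixed in Section 5.3, constants written as $C,c$ do not depend on it; those implied by $O(\cdot)$ may.

### 5.1. The phase

Let $H=-\frac12\Delta_y+W+g\eta^2$, so that $H\eta=0$. As in Ref. [17], subtracting the ground state gives
$$e_\perp(f)-e_0=(f,Hf)+\tfrac g2\int(|f|^2-\eta^2)^2dy .$$
Write $f=e^{i\vartheta}(r\eta+f_\perp)$, with $r\ge0$ and $\langle\eta,f_\perp\rangle=0$. The spectral gap of $H$ controls $\|f_\perp\|_1$. The pointwise inequality $|r-1|\eta^2\le\eta|f_\perp|+\big||f|^2-\eta^2\big|$ then controls $r-1$. Hence
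$$\|e^{-i\vartheta}f-\eta\|_1^2\le C(e_\perp(f)-e_0).$$

On $\ell/2\le|\xi|\le3\ell$, the $L^2(dy)$ distance of $\psi$ from the circle $\{e^{i\vartheta}\eta\}$ therefore has $H^1(d\xi)$ norm at most $C\rho$. It is uniformly small, so $\vartheta=\arg\langle\eta,\psi\rangle$ satisfies $|\vartheta_\xi|\le C(\|\psi_\xi\|+\varepsilon)$. In this region the phase $\Theta_1=\vartheta$ gives a deviation $(u_1,w_1)$ of norm at most $C\rho$. On $|\xi|\le3\ell/4$, such a phase exists by (14).

In either region put $\theta_1=\Theta_1-\varphi$, so that $\partial_\xi\theta_1=u_1-\varepsilon\partial_s\varphi$. Then
$$e^{-i\theta_1(\xi)}\,(K*\langle Q,\psi\rangle)(\xi)=\int K(\xi-\xi')\,e^{i\theta_1(\xi')-i\theta_1(\xi)}\langle q,q+w_1\rangle(\xi')\,d\xi' .$$
This differs from $K*\|q\|^2\ge c$ by at most $C\rho$ in $H^1$. So the phase (13) is well defined and, modulo $2\pi$, differs from $\Theta_1$ by at most $C\rho$ in $H^1$. Since the regions overlap, its deviation $v=(U-U_0,\Phi-q)$ obeys
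$$
[v]_{|\xi|\le2\ell}\le C\rho .\tag{18}
$$
From now on $\Theta$ is the phase (13).

### 5.2. Expansion of the densities

At each point, $L$ and $p$ are polynomials in $J=(U,\Phi,\Phi_\xi)$. Let a prime denote $\partial_\xi$ at fixed parameters, and put $J_\sigma=(U_0,q,q')$. Then $J=J_\sigma+\hat v$, where $\hat v=(u,w,w_\xi+\varepsilon\partial_sq)$ and all profiles are taken at $\sigma_\xi$. Put $\Pi=q'+iU_0q-iVq$. The equations for the wave give
$$
L=L(J_\sigma)+(\Pi',w)+(\Pi,w_\xi+\varepsilon\partial_sq)+L_2,\tag{19}
$$
$$
p=p(J_\sigma)+p_1+(iq',w)+(iq,w_\xi+\varepsilon\partial_sq)+p_2 .\tag{20}
$$
Here $L_2,p_2$ have degree at least two in $\hat v$. The term $p_1=(\|q\|^2-n)u-2(iq'-U_0q,w)$ has localized coefficients and is the density of $\mathcal P_1$.

Terms of degree two integrate over $|\xi|\le\ell$ to $O(\rho^2)$, and higher ones to $O(\rho^3)$. This follows from $\sup_\xi\|w\|\le C\rho$ and $\|w\|_{L^4}^4\le C\|w\|^2\|w\|_1^2$.

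Since $\ell=\delta/\varepsilon$ and $\varepsilon\le\rho^2$, three further kinds of terms integrate to $O(\sqrt\varepsilon\rho)$:

- $\varepsilon$ times a term linear in $\hat v$ with bounded coefficients;
- $\varepsilon$ times a localized term;
- $\varepsilon^2$ times a bounded term.

I write $\simeq$ for equality up to $O(\rho^2)$.

The two terms with $\Pi$ in (19) are of these kinds after integration against $\chi$:
$$\int\chi\left[(\Pi',w)+(\Pi,w_\xi+\varepsilon\partial_sq)\right]=-\int\chi_\xi(\Pi,w)-\varepsilon\int\chi(\partial_s\Pi,w)+\varepsilon\int\chi(\Pi,\partial_sq).$$
The last integrand is localized because, far from the core, $\Pi$ is imaginary and $q$ is real. The same argument applies to the corresponding pair in (20). It also applies after differentiating (19) and (20) in $\lambda=V$ or $s$ at fixed $\hat v$. Thus
$$
\int\chi\,\frac{d}{d\lambda}L(J_\sigma+\hat v;\sigma)\simeq\partial_\lambda\Lambda,\qquad 
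\int\chi\,\frac{d}{d\lambda}p(J_\sigma+\hat v;\sigma)=\partial_\lambda P_C+O(\rho).\tag{21}
$$

### 5.3. The energy inequality

Define
$$\mathcal D=\mathcal E-E_S(\sigma)-Vb=\int(1-\chi)e\,d\xi+\int\chi L\,d\xi-\Lambda(\sigma).$$
Where $\chi\ne1$ and $|\xi|\le\ell$, the density $e$ is at least quadratic in $\hat v$, up to exponentially small terms. So $\mathcal D=O(\rho^2)$.

In the quadratic part of $L_2$, replacing $\sigma_\xi$ by $\sigma$ costs at most $C\delta\rho^2$. Moving $\chi_1$ under the derivatives costs $O(\varepsilon\rho^2)$. Hence
$$\mathcal D\ge\int(1-\chi)e\,d\xi+B(\chi_1v)-C\delta\rho^2-O(\sqrt\varepsilon\rho+\rho^3).$$
By (20) and (12), $\mathcal P_1(\chi_1v)\simeq b$ and $\Gamma_1(\chi_1v)\simeq0$. So (11) gives $B(\chi_1v)\ge c[\chi_1v]_*^2-Cb^2-O(\rho^4)$.

Let $\alpha$ realize the infimum in $[\chi_1v]_*$. Then $\|\alpha\|_{H^1}\le C\rho$, because $K*\|q\|^2\ge c$. On $|\xi|\le3\ell/4$ we have $\chi_1\ge c$, and $\Theta-\alpha/\chi_1$ can serve as a trial phase in (14). Its deviation has norm at most $C([\chi_1v]_*+\delta\rho)+O(\rho^2)$. On $|\xi|\ge\ell/2$ we have $1-\chi\ge c$. Together these facts give
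$$\mathcal D\ge c(\rho^2-\varepsilon)-Cb^2-C\delta\rho^2-O(\sqrt\varepsilon\rho+\rho^3).$$
Now fix $\delta$ small, and then take $\rho$ small. With new constants,
$$
c\rho^2-C(b^2+\varepsilon)\le\mathcal D\le C\rho^2 .\tag{22}
$$

### 5.4. Equations in the moving frame

Time derivatives are now taken at fixed $\xi$. Put
$$\nu=\dot X-V,\qquad a=\Theta_t,\qquad \tilde L=L-\nu p .$$
Then $U_t=a_\xi$. Equation (1) and the continuity equation imply, for all compactly supported test functions $f(\xi,y)$ and real $\beta(\xi)$,
$$
\int\left[2(i\Phi_t-a\Phi,f)+\beta\,\partial_t(\|\Phi\|^2-n)\right]d\xi=\int\tilde L_J\cdot(\beta_\xi,f,f_\xi)\,d\xi .\tag{23}
$$
Here $\tilde L_J$ is the derivative with respect to $J$. In particular,
$$\tilde L_U=j-\dot X(\|\Phi\|^2-n),\qquad \tilde L_{\Phi_\xi}=D\Phi-i\dot X\Phi .$$

The derivative of the left side of (12) in $X$ is $\int G^2+O(\rho)>0$, so $X(t)$ is a $C^1$ function. Differentiate (12) in time and use (23) with $f=0$, $\beta=\chi G$. Since $j-V(\|\Phi\|^2-n)$ vanishes at $\hat v=0$, the result is $\nu\left(\int G^2+O(\rho)\right)=O(\rho)$. Thus $\nu=O(\rho)$, and all profiles have time derivatives $O(\varepsilon)$.

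Next, with $\Xi=K*\langle Q,\psi\rangle$, we have $a=\varphi_t+\operatorname{Im}(\Xi_t/\Xi)$ and $|\Xi|\ge c$. Up to $O(\varepsilon)$, the real and imaginary parts of $\Xi_t(\xi)$ are given by the right side of (23) with $\beta=0$ and $f$ a constant multiple of $K(\xi-\cdot)e^{-i(\Theta-\varphi)}q$. This test function has bounded norm and support in an interval $I_\xi$ of fixed length. By (19) and (20),
$$|a(\xi)|\le C\left([v]_{I_\xi}+\varepsilon+|\nu|e^{-\gamma|\xi|}\right).$$
Squaring and integrating, we obtain
$$
|\nu|+\|a\|_{L^2(|\xi|\le\ell)}\le C\rho .\tag{24}
$$
In the counting of Section 5.2, $a$ can therefore be treated as a further component of $\hat v$.

### 5.5. The linear terms are time derivatives

For $\lambda=V$ or $s$, insert $f=\chi\partial_\lambda q$ and $\beta=\chi\partial_\lambda\varphi$ in (23).

On the right, $(\beta_\xi,f,f_\xi)$ differs from $\chi\partial_\lambda J_\sigma$ by $O(\varepsilon)$ in the first and last components. Far from the core, the difference in the last component is real. At $\hat v=0$ in that region, $\tilde L_U$ vanishes and $\tilde L_{\Phi_\xi}$ is imaginary. So the difference contributes $O(\rho^2)$. By the chain rule, (21) and (24), the right side is
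$$\simeq\partial_\lambda\Lambda-\nu\,\partial_\lambda P_C-\int\chi\,\partial_\lambda\tilde L\,d\xi .$$
The last derivative is the explicit one, at fixed $J$ and $\nu$:
$$\partial_V\tilde L=-p,\qquad \partial_s\tilde L=\int\partial_sW(|\Phi|^2-\eta^2)\,dy+\dot XU\partial_sn .$$

On the left, write $2(q,\partial_\lambda q)=\partial_\lambda n+M_\lambda'$, where
$$M_\lambda=\int_0^\xi\partial_\lambda(\|q\|^2-n)\,d\xi'$$
is bounded. Integrating by parts and using $a_\xi=U_t$ gives
$$-2\int\chi a(\Phi,\partial_\lambda q)\simeq-\int\chi a\,\partial_\lambda n+\int\chi M_\lambda U_t .$$
The quantities $(iq_t,\partial_\lambda q)$, $\partial_tU_0$ and $\partial_t(\|q\|^2-n)$ are $\varepsilon$ times localized terms. The time derivatives of all coefficients are $O(\varepsilon)$. The left side is therefore $\simeq\dot h_\lambda-\int\chi a\,\partial_\lambda n$, where
$$
h_\lambda=\int\chi\left[2(iw,\partial_\lambda q)+M_\lambda u+\partial_\lambda\varphi\,(\|\Phi\|^2-\|q\|^2)\right]d\xi=O(\rho/\sqrt\varepsilon).\tag{25}
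$$

Equating the two sides and using (6) and $\partial_Vn=0$, we find
$$
\dot h_V\simeq b-m_I\nu,\qquad 
\int\chi(\partial_s\tilde L-a\,\partial_sn)\,d\xi\simeq\partial_s\Lambda-\nu\,\partial_sP_C-\dot h_s .\tag{26}
$$

The second integral is exactly the force in the momentum balance. Indeed, the GP momentum equation, together with $U_t=a_\xi$, $e_0=-\frac g2\int\eta^4dy$ and $\partial_se_0=\int\partial_sW\eta^2dy$, gives
$$
p_t+\partial_\xi\mathcal T=-\varepsilon(\partial_s\tilde L-a\,\partial_sn),\tag{27}
$$
$$\mathcal T=\|D\Phi\|^2-\tfrac14\partial_\xi^2\|\Phi\|^2+\tfrac g2\int(|\Phi|^4-\eta^4)\,dy-\dot Xj+na .$$

It remains to treat the flux. The bounded weight $\chi_\xi/\varepsilon$ is supported far from the core. After two integrations by parts in the second term of $\mathcal T$,
$$\frac1\varepsilon\int\chi_\xi\mathcal T\simeq\frac1\varepsilon\int\chi_\xi\left[2g(\eta^3,w)-\dot Xj+na\right].$$
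Now use (23) with $\beta=0$ and $f=\chi_\xi\eta/2\varepsilon$. Since $H\eta=0$, the linear part of $(\mathcal N(\Phi),\eta)$ is $2g(\eta^3,w)$. We get
$$\frac1\varepsilon\Big(\dot h_0-\int\chi_\xi na\Big)\simeq\frac1\varepsilon\int\chi_\xi\left[2g(\eta^3,w)-\dot Xj\right],\qquad h_0=\int\chi_\xi(iw,\eta)\,d\xi=O(\sqrt\varepsilon\rho).$$
Hence $\int\chi_\xi\mathcal T=\dot h_0+O(\varepsilon\rho^2)$. Integrating (27) against $\chi$ and using (26) yields
$$
\dot{\mathcal P}=-\varepsilon\,\partial_s\Lambda+\varepsilon\nu\,\partial_sP_C+\frac d{dt}(h_0+\varepsilon h_s)+O(\varepsilon\rho^2).\tag{28}
$$

### 5.6. Completion of the proof

Subtract from (28) the derivative
$$\frac{d}{dt}P_C(\sigma)=m_I\dot V+\varepsilon(V+\nu)\partial_sP_C .$$
The terms with $\nu$ cancel. What remains of the main terms is $-m_I\dot V-\varepsilon\partial_sE_S$, evaluated at $(V,\varepsilon X)$. By (7) this is $O(\varepsilon|\varepsilon X-Z|)$. Put $x=|b|+|\varepsilon X-Z|$. Then (28) and the first relation in (26) give
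$$\frac d{dt}\left(b-h_0-\varepsilon h_s\right)=O(\varepsilon x+\varepsilon\rho^2),\qquad \frac d{dt}\Big(\varepsilon X-Z+\frac{\varepsilon h_V}{m_I}\Big)=O(\varepsilon x+\varepsilon\rho^2).$$
All the corrections under the derivatives are $O(\sqrt\varepsilon\rho)$, and $\varepsilon\le\rho(0)^2\le d$. Therefore
$$x(t)\le Cd+C\sqrt\varepsilon\,\rho(t)+C\varepsilon\int_0^t(x+\rho^2)\,dt' .$$

Both $\mathcal E$ and $E_S(V,Z)$ are constant, so $\mathcal D(t)\le C(d+x)$. By (22), $\rho^2\le C(d+x)$. The term $C\sqrt\varepsilon\rho$ is then at most $x/2+C'd$, and Gronwall's inequality gives (15).

Finally, $\rho$ and $X$ are continuous in time. For small $d_0$, the estimate (15) is stronger than the smallness assumed at the start of this section. It therefore holds on the whole stated interval, and the theorem is proved.

## 6. Conclusion

The description of a solitary wave by its depletion and phase jump follows from the GP equation with a controlled error, and no adiabatic postulate is needed. The only dynamical input is the energetic stability of the wave in a uniform waveguide. The emitted sound need not escape, and the cross section of the trap may vary.

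I have verified the stability condition for solitons in a narrow box, for solitons in a harmonic trap at weak interaction, and for solitonic vortices near their threshold. For vortex rings and vortices at strong interaction it remains a hypothesis, which concerns a stationary linear problem. The theorem does not cover passage through a bifurcation point, the approach to the speed of sound, or fermionic superfluids.

## References

1. L. P. Pitaevskii, Phys. Usp. **59**, 1028 (2016); arXiv:1702.04169.
2. R. G. Scott, F. Dalfovo, L. P. Pitaevskii, S. Stringari, Phys. Rev. Lett. **106**, 185301 (2011).
3. M. Schecter, D. M. Gangardt, A. Kamenev, Ann. Phys. **327**, 639 (2012).
4. Th. Busch, J. R. Anglin, Phys. Rev. Lett. **84**, 2298 (2000).
5. V. V. Konotop, L. Pitaevskii, Phys. Rev. Lett. **93**, 240403 (2004).
6. A. Muñoz Mateo, J. Brand, New J. Phys. **17**, 125013 (2015).
7. J. Fröhlich, S. Gustafson, B. L. G. Jonsson, I. M. Sigal, Commun. Math. Phys. **250**, 613 (2004).
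8. J. Holmer, M. Zworski, *Soliton interaction with slowly varying potentials*, arXiv:0709.0478.
9. J. Holmer, N. Malik, *Effective dynamics of gray solitons in a slowly varying momentum field*, arXiv:2611.40193.
10. R. Carles, *Nonlinear Schrödinger equation with time dependent potential*, arXiv:0910.4893.
11. H. Brezis, T. Gallouët, Nonlinear Anal. **4**, 677 (1980).
12. M. Grillakis, J. Shatah, W. Strauss, J. Funct. Anal. **74**, 160 (1987).
13. T. Tsuzuki, J. Low Temp. Phys. **4**, 441 (1971).
14. A. de Laire, P. Gravejat, D. Smets, *Minimizing travelling waves for the Gross–Pitaevskii equation on* $\mathbb R\times\mathbb T$, arXiv:2202.09411.
15. A. Aftalion, P. Gravejat, E. Sandier, *Bifurcating solitonic vortices in a strip*, arXiv:2411.16482.
16. *Solitonic travelling waves for the Gross–Pitaevskii equation in a strip*, arXiv:2612.07776.
17. L. Lassoued, P. Mironescu, J. Anal. Math. **77**, 1 (1999).
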